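\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tl}{\tilde{\lambda}}

\title{Complete classification of $\mathcal{N}=2$ superfield\\ higher-spin cubic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the manifestly supersymmetric cubic vertices of the off-shell $4D$, $\mathcal{N}=2$ gauge multiplets with integer spins $\mathbf{s_1}\geq\mathbf{s_2}\geq\mathbf{s_3}\geq\mathbf{1}$. Up to field redefinitions there are exactly four: two with $s_1+s_2+s_3-1$ derivatives and two with $s_1+s_2-s_3$ derivatives. When all spins coincide, the second pair is replaced by a single vertex. In particular, the minimal $(\mathbf{s_1},\mathbf{s_2},\mathbf{s_2})$ interaction, studied for $\mathbf{s_1}\geq 2\mathbf{s_2}$ in arXiv:2605.27206, exists for all $\mathbf{s_1}\geq\mathbf{s_2}$. This includes a non-abelian self-interaction for every spin. The main step is a proof that every cubic vertex which is supersymmetric on shell is equivalent to a full superspace integral of a Mezincescu-type prepotential times a supercurrent. All component couplings are found explicitly as helicity amplitudes. For the non-abelian supercurrents we prove existence and uniqueness up to trivial terms, without giving a closed formula.
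\end{abstract}

\section{Introduction}

Gauge invariance first restricts the interactions of massless higher-spin fields at the cubic order. For Fronsdal fields in four-dimensional flat space the cubic vertices are known \cite{Metsaev05,CJM}. For spins $s_1\geq s_2\geq s_3\geq1$ they fall into three classes.
\begin{itemize}
\item[\textbf{I.}] \textbf{Maximal, or Born--Infeld-type, vertices} have $s_1+s_2+s_3$ derivatives.
\item[\textbf{II.}] \textbf{Minimal abelian vertices} have $s_1+s_2-s_3$ derivatives, with $s_1\geq s_2+s_3$. They couple a gauge field to a current bilinear in Weyl tensors \cite{BBvD86}.
\item[\textbf{III.}] \textbf{Minimal non-abelian vertices} have $s_1+s_2-s_3$ derivatives, with $s_1<s_2+s_3$. Examples are the Yang--Mills and Einstein vertices and the spin-3 vertices of \cite{BBvD84,BL}.
\end{itemize}

Supersymmetric vertices have been classified in the light-cone gauge for $\mathcal N=1$ and $\mathcal N=4,8,\dots$ \cite{Metsaev19}. Covariant $\mathcal N=1$ component vertices were constructed in \cite{KZ,BKTW}. These methods do not decide which vertices can be written with off-shell superfields.

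For $\mathcal N=2$, off-shell multiplets of any integer spin $\mathbf s$ are available in harmonic superspace \cite{BIZ21,BIZ22}. Zaigraev constructed their abelian $(\mathbf{s_1},\mathbf{s_2},\mathbf{s_2})$ vertices for $\mathbf{s_1}\geq2\mathbf{s_2}$ \cite{Z24}. In \cite{Z26a} he found their analytic form and studied their components at $\mathbf{s_1}=2\mathbf{s_2}$. He then treated all minimal abelian vertices \cite{Z26b} and the Born--Infeld-type vertices \cite{Z26c}. Each of these constructions starts from a gauge-invariant supercurrent. This assumption misses class III and leaves the completeness of the list open. The non-abelian case was posed as an open problem in \cite{Z26a}.

Here we make no assumption about the supercurrent or the number of derivatives. With cubic vertices defined as in section \ref{sec:def}, we prove the following.

\begin{quote}
\textbf{Theorem.} \textit{For three distinguishable $\mathcal N=2$ multiplets with integer spins $\mathbf{s_1}\geq\mathbf{s_2}\geq\mathbf{s_3}\geq\mathbf1$, the number of independent real superfield cubic vertices with $k$ derivatives, modulo field redefinitions, is}
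\end{quote}
\begin{equation}\label{main}
\boxed{\begin{array}{l|c|c}
 & \;s_1>s_3\; & \;s_1=s_2=s_3\;\\ \hline
k=s_1+s_2+s_3-1 & 2 & 2\\
k=s_1+s_2-s_3 & 2 & 1\\
\text{any other } k & 0 & 0
\end{array}}
\end{equation}

The proof has three parts.

\textbf{1.} We determine which helicity amplitudes come from local covariant vertices, including those with fermions. For bosons, amplitudes and vertices were compared in \cite{CJM}. Our criterion uses soft limits, in the spirit of \cite{Weinberg}.

\textbf{2.} We apply this criterion to $\mathcal N=2$ superamplitudes.

\textbf{3.} We show that every on-shell supersymmetric vertex has an off-shell superfield form. The obstruction is expressed through supersymmetry cohomology and spinorial cohomology \cite{Brandt,CNT}. The new point is that it vanishes for all spins.

Section \ref{sec:free} collects the properties of the free theory that we need. Sections \ref{sec:soft}, \ref{sec:super} and \ref{sec:lift} contain the three parts of the proof. Section \ref{sec:comp} gives the component content and examples, and section \ref{sec:dis} is a discussion. Two algebraic statements are proved in appendices \ref{app:loc} and \ref{app:inv}.

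\section*{Harmonic superspace preliminaries}

Our conventions are those of \cite{GIOS,Z26a}. The spinor derivatives are $\D^\pm_{\hat\alpha}$, with $\hat\alpha=(\alpha,\dot\alpha)$. Gauge multiplets carry no central charge, so the only non-zero anticommutators are
\begin{equation}\label{alg}
\{\D^+_\alpha,\bar\D^-_{\dot\alpha}\}=-\{\D^-_\alpha,\bar\D^+_{\dot\alpha}\}=-4i\partial_{\alpha\dot\alpha}.
\end{equation}
In the analytic basis $\D^+_{\hat\alpha}=\partial/\partial\theta^{-\hat\alpha}$. ``Charge'' means harmonic $U(1)$ charge, ``local'' means polynomial in derivatives, and $\approx$ is equality on the free equations of motion. A \textit{covariant} superfield is one built from the prepotentials and covariant derivatives, with no explicit $\theta$.

The Lorentz representation with $a$ undotted and $b$ dotted symmetrized indices is denoted $(a,b)$. We realize it on polynomials in commuting spinors $y,\bar y$. Angle and square brackets are undotted and dotted contractions. We allow complex coefficients and treat conjugate fields as independent. The complex dimensions found below then equal the numbers of real vertices.

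\section{$\mathcal N=2$ higher-spin multiplets and their vertices}\label{sec:free}

\subsection{$G^{++}$-superfields}

Put $n=s-1$. The covariant potentials of the spin-$\mathbf s$ multiplet combine into one superfield $\mathbf G^{++}$ with values in $V=V^0\oplus V^-$, where
\begin{equation}
V^0=(n,n)\oplus(n-1,n-1),\qquad V^-=(n,n-1)\oplus(n-1,n).
\end{equation}
For $s=1$ only the first summand is present. We treat $V^-$ as odd, with charge $-1$ and dimension $-\frac12$. Then $\mathbf G^{++}$ has charge $2$ and dimension $0$, and the physical bosons have dimension $1$.

The constraints and gauge transformations of \cite[section 2.2]{Z26a} read
\begin{equation}\label{constr}
(\D^+_{\hat\alpha}-\tau_{\hat\alpha})\mathbf G^{++}=0,\qquad
\delta\mathbf G^{++}=\D^{++}\mathbf\Lambda,\qquad
(\D^+_{\hat\alpha}-\tau_{\hat\alpha})\mathbf\Lambda=0 .
\end{equation}
The constant matrices $\tau_{\hat\alpha}$ annihilate $V^0$ and map $V^-$ to $V^0$. With commuting spinors $\xi^{\hat\alpha}=(\xi^\alpha,\bar\xi^{\dot\alpha})$, their action on $(\chi,\bar\chi)\in V^-$ is
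\begin{equation}\label{tau}
\xi^{\hat\alpha}\tau_{\hat\alpha}(\chi,\bar\chi)=
\Big(a_1\langle\xi y\rangle\bar\chi+a_2[\bar\xi\bar y]\chi,\;\;
a_3\,\xi\!\cdot\!\partial_y\chi+a_4\,\bar\xi\!\cdot\!\partial_{\bar y}\bar\chi\Big).
\end{equation}
We shall only use the fact that the numbers $a_1,\dots,a_4$ are non-zero. The constraint is solved by $\mathbf G^{++}=(1+\theta^{-\hat\alpha}\tau_{\hat\alpha})\mathbf h^{++}$, where $\mathbf h^{++}$ collects the unconstrained analytic prepotentials.

\subsection{Mezincescu-type prepotentials and equations of motion}

We use three known properties of the free theory.

\medskip
\noindent\textbf{F1. Wess--Zumino gauge} \cite{BIZ21,BIZ22}. This gauge is reached by local transformations. It leaves Fronsdal fields of spins $s$ and $s-1$, a doublet of Fang--Fronsdal fields of spin $s-\frac12$, and auxiliary fields which are eliminated algebraically. For $s=1$ the scalar is complex. The residual gauge freedom is the usual one for these fields. All fields have isospin at most $1$. The only triplets are the $(\theta^+)^2(\bar\theta^+)^2u^-_iu^-_j$ components of the $V^0$ part of $\mathbf h^{++}$.

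\medskip
\noindent\textbf{F2. Mezincescu-type prepotential} \cite{BIZ22}, \cite[section 3]{Z26a}. The superfield $\mathbf G^{++}$ is a local covariant expression in an unconstrained prepotential. In the harmonic-independent gauge this prepotential is an ordinary superfield $\Psi^i_{\alpha(n)\dot\alpha(n-1)}$ together with its conjugate; for $s=1$ it is a triplet. We denote it by $\Psi$. After a local invertible redefinition, its components are the Wess--Zumino fields and fields which gauge transformations shift arbitrarily. Pre-gauge transformations are counted as gauge transformations.

\medskip
\noindent\textbf{F3. Light-cone gauge} (see, e.g., \cite{Ponomarev,Siegel}). If division by $p^+$ is allowed, a Fronsdal or Fang--Fronsdal field splits into pure gauge components, components which vanish by the equations of motion, and helicity components obeying $p^2\phi=0$. No gauge parameters remain.

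\medskip
Let $M$ be the space of linear combinations of the components of $\Psi$ and their spacetime derivatives. We identify each element with the covariant superfield whose lowest component it is. Since $\Psi$ is unconstrained, $M$ is a free module over the algebra of covariant derivatives. Let $E\subset M$ consist of the elements that vanish on shell, and put $\bar M=M/E$.

Write the variation of the free action as
\begin{equation}
\delta S_{(s)}=\int d\zeta^{(-4)}\;\mathcal E(\delta\mathbf G^{++}),
\end{equation}
where $\mathcal E(v)$ is a covariant superfield, linear in $v\in V$. The integrand is analytic for every $\delta\mathbf G^{++}$ obeying \eqref{constr}. Hence
\begin{equation}\label{DE}
\D^+_{\hat\alpha}\,\mathcal E(v)=-\mathcal E(\tau_{\hat\alpha}v).
\end{equation}
For $v\in V^0$ the superfield $\mathcal E(v)$ is analytic, with charge $2$ and dimension $2$. Its lowest component is the equation of motion of an auxiliary triplet.

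At a fixed value of the harmonics, charge becomes the weight under $U(1)\subset SU(2)$. Property F1 then gives:
\begin{equation}\label{top}
\boxed{\begin{gathered}
E\text{ has no elements of charge greater than }2,\\
\text{and its charge-2 part is spanned by }\partial\cdots\partial\,\mathcal E(v),\quad v\in V^0 .
\end{gathered}}
\end{equation}

\subsection{Cubic vertices}\label{sec:def}

A \textit{superfield vertex} is a Lorentz-invariant functional
\begin{equation}\label{vertex}
S_{int}=\int d^4x\,d^8\theta\;\mathcal L(\Psi_1,\Psi_2,\Psi_3),\qquad \delta_{gauge}S_{int}\approx0,
\end{equation}
where $\mathcal L$ is a local covariant superfield, linear in each $\Psi_r$. It is \textit{fake} if $S_{int}\approx0$, that is, if it comes from a field redefinition. We say that it has $k$ derivatives if its component Lagrangian has dimension $k+3$. The terms with three physical bosons then contain exactly $k$ derivatives. The vertices of \cite{Z24,Z26a,Z26b,Z26c} take the form \eqref{vertex} in the harmonic-independent gauge.

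The on-shell cubic functionals form the space
\begin{equation}
F=\int\bar M_1\otimes\bar M_2\otimes\bar M_3 ,
\end{equation}
where $\int$ denotes the quotient by total spacetime derivatives. An \textit{on-shell vertex} is a gauge-invariant and Lorentz-invariant element of $F$. A superfield vertex restricts to a supersymmetric on-shell vertex, and the restriction is zero precisely for fake vertices. So we must list the supersymmetric on-shell vertices and show that each of them is such a restriction.

\section{Component vertices and soft limits}\label{sec:soft}

\subsection{Amplitudes}

We pass to complex momenta with $p_1+p_2+p_3=0$. Elements of $F$ have polynomial coefficients. We also use functionals that are only \textit{regular} near a given point, meaning that their coefficients are rational and have no pole there. Appendix \ref{app:loc} proves two facts.

\medskip
\noindent\textbf{L1.} A regular on-shell functional which vanishes away from the soft loci $p_r=0$ is zero. This remains true if one multiplet is replaced by a gauge parameter.

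\medskip
\noindent\textbf{L2.} Suppose regular on-shell functionals are given near every point except $p_1=p_2=0$, and agree on overlaps. Then they come from an element of $F$.

\medskip
Away from the soft loci we can choose a light-cone direction with all $p_r^+\neq0$. By F3, a gauge-invariant functional then involves only the helicity components, and its coefficients matter only modulo $p_1^2,p_2^2,p_3^2$. These three polynomials define a generically smooth complete intersection $X$, so they generate the ideal of all functions vanishing on $X$. The functional is therefore determined by its values on $X$, which are the three-point amplitudes. By L1, \textit{a gauge-invariant element of $F$ with zero amplitudes is zero}.

Write $p_r=\lambda_r\tl_r$. The variety $X$ has two components. On $X_+$ we can choose
\begin{equation}\label{frame}
\lambda_1=\lambda_2=\lambda_3,\qquad \tl_1+\tl_2+\tl_3=0,\qquad \Delta:=[12]=[23]=[31],
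\end{equation}
and $X_-$ is its conjugate. Lorentz invariance, dimension and helicity scaling fix the amplitudes of an on-shell vertex on $X_+$ up to constants \cite{BC}:
\begin{equation}\label{amp}
A=c\,\Delta^k,\qquad \text{sum of helicities}=k .
\end{equation}
Every statement about $X_+$ below has a conjugate version on $X_-$.

\subsection{Necessary conditions}

In the rest of this section the order of the spins plays no role, and we label the soft leg by 3. Put $K=p_1-p_2$ and take generic reference spinors $\rho,\tilde\rho$. Normalize $\langle\rho\lambda_r\rangle=1$. Then \eqref{frame} holds on $X_+$, and the spinors of legs 1 and 2 are regular functions of their null momenta. On $X_+$ the polarization vectors of leg 3 satisfy
\begin{equation}\label{pol}
e^+\propto\rho\tl_3,\quad e^+\!\cdot K\propto\Delta;\qquad
e^-\propto\frac{\lambda_3\tilde\rho}{[3\tilde\rho]},\quad e^-\!\cdot K=0,
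\end{equation}
where the proportionality factors are non-zero constants.

Let leg 3 be a boson of spin $j\geq1$ with the fixed polarization $(\rho\tilde\rho)^j$. Keep $p_1$ fixed and consider the two curves
\begin{equation}
p_3=t\,\lambda_1\tilde\rho\qquad\text{and}\qquad p_3=t\,\rho\tl_1 .
\end{equation}
On both, all three waves solve the free equations. The first curve lies in $X_+$ and leg 3 has helicity $+j$. The second lies in $X_-$ and leg 3 has helicity $-j$. At $t=0$ the two configurations coincide.

A local vertex has no pole in $t$. On the first curve $\tl_3=t\tilde\rho$, so $\Delta\propto t$ and $\rho\tilde\rho\propto e^+/t$. The value of the vertex is proportional to $c\,t^{k-j}$. Therefore
\begin{equation}\label{reg}
\boxed{k\geq j\quad\text{for every bosonic helicity }+j\text{ in a non-zero amplitude on }X_+ .}
\end{equation}

If $k=j$, write the amplitude with helicity $\pm j$ on $X_\pm$ as $\beta_\pm\,(e^\pm\!\cdot K)^j$. Here $\beta_\pm$ is a bilinear form in the states of legs 1 and 2, regular on $X_\pm$ near $p_3=0$. The values on the two curves must agree at $t=0$, which gives the \textit{matching condition}
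\begin{equation}\label{match}
\boxed{\beta_+=\beta_-\quad\text{at }p_3=0,\qquad\text{if }k=j .}
\end{equation}

\subsection{Sufficiency}\label{sec:suff}

Now suppose that amplitudes of the form \eqref{amp} and their conjugates are given. Assume that $k\geq1$ is not smaller than any spin involved, and that \eqref{match} holds for every leg of spin $k$. We show that they come from an on-shell vertex.

Away from the soft loci, the coefficient $c\,[12]^k$ is regular, equals $c\,\Delta^k$ on $X_+$ and vanishes on $X_-$. Near a point with $p_3=0$ and $p_1^2\neq0$ we take the zero functional. It remains to treat points with $p_3=0$ and $p_1$ null and non-zero.

Near such a point we use helicity components for legs 1 and 2, and the covariant spin-$j$ field for leg 3. Let $\Phi(K)$ be the Fronsdal tensor with all indices contracted with $K$. Let $\bar\psi_{\dot\alpha}(K)$ be the dotted part of the Fang--Fronsdal spin-tensor, contracted in the same way. Both are gauge invariant, because
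\begin{equation}
K\cdot p_3=p_2^2-p_1^2\approx0 .
\end{equation}
For the same reason $\partial\Phi(K)/\partial K^m$ transforms as a Maxwell field; let $\bar f_{\dot\alpha\dot\beta}$ be its dotted field strength. Finally, let $C(\rho)$ be the undotted Weyl tensor contracted with $\rho$. For $j<1$ this tensor is the field itself. Using \eqref{pol}, we find up to non-zero constants
\begin{equation}\label{table}
\begin{array}{l|c|c}
\text{expression} & \text{helicity of leg 3} & \text{value on }X_+\\ \hline
{[12]^k}\,C(\rho) & -j & \Delta^k\\
{[12]^{k-j}}\,\Phi(K),\quad k>j & +j\ \text{(boson)} & \Delta^k\\
{[12]^{k-j-1/2}}\,\tl_1^{\dot\alpha}\bar\psi_{\dot\alpha}(K) & +j\ \text{(fermion)} & \Delta^k\\
\tl_1^{\dot\alpha}\bar f_{\dot\alpha\dot\beta} & +j\ \text{(boson)} & \Delta^j\,\tl_{3\dot\beta}
\end{array}
\end{equation}
Each expression is regular and gauge invariant. Each vanishes on $X_+$ for the opposite helicity. Each also vanishes on $X_-$, where $[12]=[13]=0$.

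The first three lines and their conjugates reproduce all amplitudes except those entering \eqref{match}. For these, extend $\beta_-$ to a regular function of $p_1,p_2$ and subtract $\beta_-\Phi(K)$. The remainder is zero on $X_-$ and proportional to $(\beta_+-\beta_-)\Delta^j$ on $X_+$. On $X_+$ the soft locus is given by the vanishing of the two coordinates $\tl_{3\dot\beta}$. By \eqref{match}, $\beta_+-\beta_-$ is a combination of these coordinates with regular coefficients. So the last line of \eqref{table} reproduces the remainder.

These local expressions agree on overlaps by L1, and define an element of $F$ by L2. It is gauge invariant by L1. Since it is determined by its amplitudes, it has every symmetry that they have. This applies to Lorentz symmetry, $SU(2)$ and supersymmetry.

\section{$\mathcal N=2$ superamplitudes}\label{sec:super}

The states of the spin-$\mathbf s$ multiplet form two on-shell superfields, labelled by $\sigma=\pm$ \cite{EHP}. They depend on Grassmann variables $\eta^i$, $i=1,2$. The $\eta$-independent state has helicity $h=s$ for $\sigma=+$ and $h=1-s$ for $\sigma=-$. Each $\eta$ lowers the helicity by $\frac12$. The supercharges are
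\begin{equation}
Q^i_\alpha=\sum_r\lambda_{r\alpha}\eta^i_r,\qquad
\bar Q_{\dot\alpha i}=\sum_r\tl_{r\dot\alpha}\frac{\partial}{\partial\eta_r^i}.
\end{equation}

In the frame \eqref{frame}, invariance under $\bar Q$ says that the amplitude depends only on $\eta_1+\eta_2+\eta_3$. Invariance under $Q$ selects the top power of this sum. With $\delta^2(\eta)=\eta^1\eta^2$,
\begin{equation}\label{Aplus}
\boxed{\mathcal A_+=c_{\sigma_1\sigma_2\sigma_3}\,\Delta^k\,\delta^2(\eta_1+\eta_2+\eta_3),\qquad k=h_1+h_2+h_3-1 .}
\end{equation}
On $X_-$, in the frame where all $\tl_r$ are equal, the solution is
\begin{equation}\label{Aminus}
\mathcal A_-=\bar c_{\sigma_1\sigma_2\sigma_3}\,\langle12\rangle^k\,\delta^2(\eta_1-\eta_2)\,\delta^2(\eta_2-\eta_3).
\end{equation}
Here $k$ is the value that \eqref{Aplus} has for the opposite signs, and $\bar c$ is independent of $c$. Both solutions are $SU(2)$ invariant.

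\medskip
\textbf{1. Regularity.} If $\sigma_r=+$, then \eqref{Aplus} has a purely bosonic component in which leg $r$ has helicity $s_r$. So \eqref{reg} requires $k\geq s_r$. Let $\{i,j,l\}=\{1,2,3\}$.
\begin{itemize}
\item With no minus signs, $k=s_1+s_2+s_3-1>s_1$. This is allowed.
\item If only $\sigma_l=-$, then $k=s_i+s_j-s_l$. This is allowed exactly when $s_l$ is the smallest spin.
\item If only $\sigma_i=+$, then $k=s_i+1-s_j-s_l<s_i$. This is excluded.
\item With three minus signs, $k<0$. This is excluded.
\end{itemize}
Thus only the two values of $k$ in \eqref{main} occur, and both satisfy $k\geq s_1$. By section \ref{sec:suff}, the only remaining condition is \eqref{match}.

\medskip
\textbf{2. Matching.} This condition arises only when $k=s_1$, that is, for minimal vertices with $s_2=s_3$. It concerns the helicities $\pm s_1$ of a multiplet of spin $\mathbf{s_1}$.

For the moment, label that leg by 3 again. Then $\beta_+$ comes from the term of \eqref{Aplus} without $\eta_3$, which is $\delta^2(\eta_1+\eta_2)$. Similarly $\beta_-$ comes from the coefficient of $\eta_3^1\eta_3^2$ in \eqref{Aminus}, which is $\delta^2(\eta_1-\eta_2)$. At $p_3=0$ the two frames differ by a common rescaling, which drops out, and by the sign of $(\lambda_2,\tl_2,\eta_2)$. The two structures therefore coincide. For all components at once, \eqref{match} becomes one linear relation with non-zero coefficients between $c_{\sigma_1\sigma_2+}$ and $\bar c_{\sigma_1\sigma_2-}$.

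\medskip
\textbf{3. Counting.} We return to the ordering $s_1\geq s_2\geq s_3$.
\begin{itemize}
\item For $k=s_1+s_2+s_3-1$, the constants $c_{+++}$ and $\bar c_{---}$ are free. This gives two vertices.
\item For minimal vertices with $s_2>s_3$, the constants $c_{++-}$ and $\bar c_{--+}$ are free. This gives two vertices.
\item For $s_1>s_2=s_3$ there are four constants. Matching relates $c_{++-}$ to $\bar c_{-+-}$, and $c_{+-+}$ to $\bar c_{--+}$. Two vertices remain.
\item For $s_1=s_2=s_3=s$ there are six constants: $c_l$, for which only $\sigma_l=-$, and $\bar c_j$, for which only $\sigma_j=+$. Matching relates $c_l$ to $\bar c_j$ whenever $j\neq l$. At most one vertex remains.
\end{itemize}

In the last case a non-zero solution exists. Consider the Yang--Mills polynomial
\begin{equation}\label{Z}
Z=(e_1\!\cdot e_2)(e_3\!\cdot p_1)+(e_2\!\cdot e_3)(e_1\!\cdot p_2)+(e_3\!\cdot e_1)(e_2\!\cdot p_3).
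\end{equation}
Its power $Z^s$ defines non-zero gauge-invariant amplitudes for three spin-$s$ fields, with $k=s$. Being polynomial in momenta and polarizations, it obeys \eqref{match}. The six constants are exactly the coefficients of these amplitudes, so $Z^s$ supplies a solution.

Hence the numbers of supersymmetric on-shell vertices are those in \eqref{main}.

\section{Off-shell $\mathcal N=2$ higher-spin supercurrents}\label{sec:lift}

We now show that every supersymmetric on-shell vertex $\mathcal V\in F$ is the restriction of a superfield vertex. By section \ref{sec:super}, we may assume that $\mathcal V$ is $SU(2)$ invariant and has one of the two allowed values of $k$.

\subsection{The obstruction}

Keep multiplets 2 and 3 on shell and put
\begin{equation}
N=\bar M_2\otimes\bar M_3,\qquad F_1=\int M_1\otimes N .
\end{equation}
Let $\mathsf G$ be the space of superfields $\mathbf G_1^{++}$ that obey \eqref{constr}, have a finite harmonic expansion, and have components in $N$. These are the local redefinitions of the first multiplet, not necessarily supersymmetric. Let $\mathsf P$ be the analogous space of gauge parameters. By appendix \ref{app:loc}, the sequence
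\begin{equation}\label{exact}
0\longrightarrow\mathsf P\xrightarrow{\;\D^{++}\;}\mathsf G
\xrightarrow{\;\int d\zeta^{(-4)}\mathcal E_1\;}F_1\longrightarrow F\longrightarrow0
\end{equation}
is exact.

Supersymmetry acts on $\mathsf G$ and $\mathsf P$ as the difference between the variation induced by the constituent fields and the superfield transformation law. Translations then act trivially on all four spaces. So \eqref{exact} is a sequence of modules over the Grassmann algebra $\mathcal Q$ of the eight supercharges.

Write $H^q(\mathcal Q,\cdot)=\mathrm{Ext}^q_{\mathcal Q}(\C,\cdot)$, so that $H^0$ is the space of invariants. For free modules over a Grassmann algebra, the groups with $q>0$ vanish. The obstruction to lifting $\mathcal V$ to an invariant of $F_1$ lies in $H^1(\mathcal Q,\mathsf G/\mathsf P)$, and the sequence
\begin{equation}\label{les}
H^1(\mathcal Q,\mathsf G)\longrightarrow H^1(\mathcal Q,\mathsf G/\mathsf P)\longrightarrow H^2(\mathcal Q,\mathsf P)
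\end{equation}
is exact. All maps respect Lorentz symmetry, $SU(2)$ and dimension. A redefinition of dimension $k-1$ produces a Lagrangian of dimension $k+3$. It therefore suffices to show that the outer groups in \eqref{les} contain no Lorentz and $SU(2)$ singlet of dimension $k-1$.

\subsection{Reduction to the analytic derivatives}

Give the commuting spinors $\xi^{\hat\alpha}$ charge $-1$ and dimension $-\frac12$, and define
\begin{equation}
d=\xi^{\hat\alpha}\big(\D^+_{\hat\alpha}-\tau_{1\hat\alpha}\big),\qquad d^2=0 .
\end{equation}
Let $d$ act on polynomials in $\xi$ whose coefficients are arbitrary $V_1$-valued superfields with finite harmonic expansion and components in $N$. Conjugation by $1+\theta^{-\hat\alpha}\tau_{1\hat\alpha}$ turns $d$ into $\xi^{\hat\alpha}\partial/\partial\theta^{-\hat\alpha}$. This complex is therefore exact in positive degree. Its kernel in degree zero is $\mathsf G$ at total charge $2$, and $\mathsf P$ at total charge $0$.

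Any such superfield is uniquely a polynomial in explicit $\theta$'s with covariant superfields as coefficients. The supercharges act by differentiating the explicit $\theta$'s. So the complex consists of free $\mathcal Q$-modules, and its invariants are the covariant superfields. It follows that the outer groups in \eqref{les} are the cohomology of $d$ on covariant superfields. For $SU(2)$ singlets we may also fix the value of the harmonics.

For a space $B$ on which the $\D^+_{\hat\alpha}$ act, let $H^q_c(B)$ denote the cohomology of $d$ on
\begin{equation}
\C[\xi,\bar\xi]\otimes V_1\otimes B,
\end{equation}
restricted to Lorentz singlets of degree $q$ in $\xi^{\hat\alpha}$, total charge $c$ and total dimension $k-1$. We have to prove that $H^1_2(N)=H^2_0(N)=0$.

The spaces $M_2$ and $M_3$ are free over the Grassmann algebra of the four $\D^+_{\hat\alpha}$. So is the tensor product of either with any module. Hence the middle terms of
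\begin{equation}
\begin{gathered}
0\to E_2\otimes\bar M_3\to M_2\otimes\bar M_3\to N\to0,\\
0\to E_2\otimes E_3\to E_2\otimes M_3\to E_2\otimes\bar M_3\to0
\end{gathered}
\end{equation}
have no cohomology in positive degree. The two long exact sequences give
\begin{equation}\label{shift}
\boxed{H^1_2(N)\cong H^3_2(E_2\otimes E_3),\qquad H^2_0(N)\cong H^4_0(E_2\otimes E_3).}
\end{equation}
The obstruction is now built from the equations of motion alone, whose charge is bounded by \eqref{top}.

\subsection{Vanishing of the obstruction}

\textbf{1.} A cochain for $H^3_2$ has coefficients of charge $5$. By \eqref{top}, the largest charge in $V_1\otimes E_2\otimes E_3$ is $4$. Therefore $H^3_2=0$.

\medskip
\textbf{2.} A cochain for $H^4_0$ has coefficients of charge exactly $4$. By \eqref{top}, it is a sum of terms
\begin{equation}
\xi^4\;v_1\otimes\partial^{m_2}\mathcal E_2(v_2)\otimes\partial^{m_3}\mathcal E_3(v_3),\qquad v_r\in V_r^0 .
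\end{equation}
Such a term has dimension $2+m_2+m_3$, so $m:=m_2+m_3=k-3$. The cochain is thus represented by a Lorentz singlet in
\begin{equation}\label{space}
\C[\xi,\bar\xi]_4\otimes\C[p_2,p_3]_m\otimes V_1^0\otimes V_2^0\otimes V_3^0 ,
\end{equation}
where the subscripts $4$ and $m$ are degrees. Two kinds of elements of this space are $d$-exact:
\begin{itemize}
\item[\textbf{R1.}] Multiples of $\xi^\alpha p_{r\,\alpha\dot\alpha}$ and $\bar\xi^{\dot\alpha}p_{r\,\alpha\dot\alpha}$, for $r=2,3$. By \eqref{alg}, they result from applying $d$ to $\bar\D^-_{\dot\alpha}\mathcal E_r(v)$ and $\D^-_\alpha\mathcal E_r(v)$ with $v\in V_r^0$.
\item[\textbf{R2.}] Multiples of $\xi^{\hat\alpha}\tau_{r\hat\alpha}v$ with $v\in V_r^-$, for $r=1,2,3$. For $r=1$ this follows from the definition of $d$, and for $r=2,3$ from \eqref{DE}.
\end{itemize}
In both cases $d$ annihilates the other two factors. Appendix \ref{app:inv} shows that R1 and R2 span all Lorentz singlets in \eqref{space}, for both allowed values of $k$. Therefore $H^4_0=0$.

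\subsection{The superfield vertex}

We have shown that $\mathcal V$ lifts to a supersymmetric element of $F_1$, which may be taken to be a Lorentz and $SU(2)$ singlet. Since $M_1$ is free, $F_1$ is the free $\mathcal Q$-module generated by the products of the undifferentiated $\Psi_1$ with elements of $N$. The invariants of a free module are the images of the product of all eight supercharges, that is, full superspace integrals. Hence
\begin{equation}\label{result}
\boxed{S_{int}=\int d^4x\,d^8\theta\;\Big(\Psi_1\cdot\mathcal J(\Psi_2,\Psi_3)+\bar\Psi_1\cdot\bar{\mathcal J}(\Psi_2,\Psi_3)\Big)\approx\mathcal V ,}
\end{equation}
where the dot contracts spinor and $SU(2)$ indices. The supercurrents are any off-shell covariant representatives of the elements of $N$ just obtained.

The functional \eqref{result} is manifestly supersymmetric. Gauge variations of the prepotentials solve the free equations, so gauge invariance of $\mathcal V$ gives $\delta_{gauge}S_{int}\approx0$. Together with section \ref{sec:super}, this proves the theorem.

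On the shell of multiplets 2 and 3, the vertex \eqref{result} is a gauge-invariant linear functional of $\mathbf h_1^{++}$. It therefore has the analytic form $\int d\zeta^{(-4)}\,h_1^{++M}J_M$ with conserved analytic supercurrents, as found for the abelian vertices in \cite{Z26a}.

\section{Component structure}\label{sec:comp}

The expansion $\delta^2(\eta_1+\eta_2+\eta_3)=\sum_{r,t}\eta_r^1\eta_t^2$ gives all component amplitudes and their relative coefficients. By section \ref{sec:soft}, these determine the component vertices up to field redefinitions. The helicities on $X_+$ are
\begin{equation}\label{content}
\begin{array}{c|c}
c_{++-}:\ \ k=s_1+s_2-s_3 & c_{+++}:\ \ k=s_1+s_2+s_3-1\\ \hline
(s_1,\ s_2,\ -s_3) & (s_1,\ s_2,\ s_3-1)\\
(s_1,\ s_2-1,\ 1-s_3) & (s_1,\ s_2-1,\ s_3)\\
(s_1-1,\ s_2,\ 1-s_3) & (s_1-1,\ s_2,\ s_3)\\
(s_1,\ s_2-\frac12,\ \frac12-s_3) & (s_1,\ s_2-\frac12,\ s_3-\frac12)\\
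(s_1-\frac12,\ s_2,\ \frac12-s_3) & (s_1-\frac12,\ s_2,\ s_3-\frac12)\\
(s_1-\frac12,\ s_2-\frac12,\ 1-s_3) & (s_1-\frac12,\ s_2-\frac12,\ s_3)
\end{array}
\end{equation}

The conditions found in section \ref{sec:super} for the minimal vertices are exactly \eqref{reg} and \eqref{match} for their highest-spin components. So every minimal bosonic vertex, in class II or class III, has a unique off-shell $\mathcal N=2$ extension. The class I vertex of the three highest spins has none, as anticipated in \cite{Z26a}.

Vertices with identical multiplets correspond to functionals that are symmetric under their exchange. The exchange sends $\Delta\to-\Delta$ and $Z\to-Z$. This gives the following.

\medskip
\noindent$\bullet$ \underline{$(\mathbf{s_1},\mathbf{s_2},\mathbf{s_2})$ with $s_1>s_2$.} The exchange swaps the two minimal solutions of section \ref{sec:super}. So a single spin-$\mathbf{s_2}$ multiplet has exactly one minimal vertex for each $s_1>s_2$. The parity-even bosonic vertex $(e_1\cdot p_2)^{s_1-s_2}Z^{s_2}$ has exchange sign $(-1)^{s_1}$, so the surviving highest-spin coupling has parity $(-1)^{s_1}$. For $s_1\geq2s_2$, uniqueness identifies this vertex with that of \cite{Z24,Z26a}. For $s_1<2s_2$ its supercurrent cannot be gauge invariant, since two spin-$s_2$ Weyl tensors already contain $2s_2>k$ derivatives. The two maximal vertices survive exactly when $s_1$ is odd.

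\medskip
\noindent$\bullet$ \underline{$(\mathbf s,\mathbf s,\mathbf s)$.} The highest-spin component of the minimal vertex is $Z^s$. For even $s$, a single multiplet has this self-interaction. For odd $s$ it requires several multiplets and totally antisymmetric couplings. The cases $s=1$ and $s=2$ correspond to $\mathcal N=2$ Yang--Mills theory and supergravity \cite{GIOS}.

\subsection*{Example: $(\mathbf3,\mathbf2,\mathbf2)$ vertex}

This is the lowest higher-spin case below the bound $s_1\geq2s_2$. Here $k=3$, and the component couplings are
\begin{equation*}
(3,2,2),\quad(3,1,1),\quad(2,2,1),\quad
(3,\tfrac32,\tfrac32),\quad(\tfrac52,2,\tfrac32),\quad(\tfrac52,\tfrac32,1).
\end{equation*}
The vertex which is antisymmetric in two spin-$\mathbf2$ multiplets extends the non-abelian $(3,2,2)$ vertex of \cite{BL}. The symmetric one is the analogue, for the supergravity multiplet, of the zilch-type $(\mathbf3,\mathbf1,\mathbf1)$ coupling of \cite{Z26a}.

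\subsection*{Example: $(\mathbf3,\mathbf3,\mathbf3)$ vertex}

Again $k=3$. The Berends--Burgers--van Dam spin-3 self-interaction \cite{BBvD84} is accompanied by $(3,2,2)$, $(3,\frac52,\frac52)$ and $(\frac52,\frac52,2)$ couplings. This is the lowest self-interaction for which the last step of appendix \ref{app:inv} is needed. Four singlets survive the counting of indices there, and all four are exact.

\section{Discussion}\label{sec:dis}

We have classified the cubic interactions of the off-shell $\mathcal N=2$ integer-spin gauge multiplets. The results are:
\begin{itemize}
\item The list \eqref{main} is complete. The minimal vertices exist for all spins, including the whole non-abelian range.
\item At the cubic order, on-shell supersymmetry already implies the existence of a superfield vertex \eqref{result}.
\item The component content is given by \eqref{Aplus} and \eqref{content}, for all spins and in all sectors.
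\end{itemize}

Some questions remain open.

\medskip
\noindent$\bullet$ \textbf{Closed form of the non-abelian supercurrents.} For given spins, matching \eqref{result} to the amplitudes is a finite linear problem, which we have shown to be solvable. We have not found a formula valid for all spins. Harmonic non-localities, as suggested in \cite{Z26a}, may lead to one. They are not needed for existence when Mezincescu-type prepotentials are used.

\medskip
\noindent$\bullet$ \textbf{Higher orders and AdS.} Our results concern the first order in the coupling, in flat space. They do not remove the known obstructions at the next order. It would be interesting to see whether the charge bound \eqref{top} also controls the off-shell form of the vertices in AdS superspace.

\appendix

\section{Locality of on-shell functionals}\label{app:loc}

Here we prove L1, L2 and the exactness of \eqref{exact}. We use two standard results about a regular local ring of dimension $\delta$.
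\begin{itemize}
\item \textit{Acyclicity lemma} \cite{PS}. Consider a complex of finite free modules in degrees $0,\dots,\ell$, with $\ell\leq\delta$. If its homology in positive degrees has finite length, then that homology is zero.
\item \textit{Auslander--Buchsbaum formula} \cite{Eisenbud}. A module with a finite free resolution of length $\ell$ has depth at least $\delta-\ell$.
\end{itemize}

Let $R=\C[p_1,p_2]$. For each multiplet consider the complex of free $R$-modules
\begin{equation}
\mathcal C_r:\quad\{\text{Noether identities}\}\to\{\text{field equations}\}\to\{\text{components of }\Psi_r\},
\end{equation}
in degrees $2,1,0$. The equations and identities are those of the Wess--Zumino fields. The complex $\mathcal C=\mathcal C_1\otimes_R\mathcal C_2\otimes_R\mathcal C_3$ has $H_0(\mathcal C)=F$.

Localize at the generic point of an irreducible subvariety $Y\subset\C^8$. The local ring has dimension $\operatorname{codim}Y$. By F1--F3, $\mathcal C_r$ is homotopy equivalent to a free complex of length
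\begin{equation}
\ell_r=\begin{cases}0,& p_r^2\not\equiv0\text{ on }Y,\\ 1,& p_r^2\equiv0\text{ and }p_r\not\equiv0\text{ on }Y,\\ 2,& p_r\equiv0\text{ on }Y.\end{cases}
\end{equation}
For $\ell=\ell_1+\ell_2+\ell_3$ the possibilities are
\begin{equation}\label{codim}
\begin{array}{l|c|c}
Y & \ell & \operatorname{codim}Y\\ \hline
\text{no zero momentum, }t\text{ null momenta} & t & \geq t\\
\text{one zero momentum, the others not null} & 2 & \geq4\\
\text{one zero momentum, the others null} & 4 & \geq5\\
\text{the origin} & 6 & 8
\end{array}
\end{equation}
In every case $\ell\leq\operatorname{codim}Y$.

Suppose that $\mathcal C$ had homology in positive degree. Take $Y$ to be an irreducible component of its support. The localized homology is then non-zero and of finite length, which contradicts the acyclicity lemma. So $\mathcal C$ is a free resolution of $F$. The same argument applies if some $\mathcal C_r$ is replaced by a free module, since this only lowers $\ell$.

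By \eqref{codim}, $F$ has depth at least $1$ at every $Y$ contained in a soft locus. Hence no non-zero local section is supported on the soft loci, which is L1. At the origin the depth is at least $2$. Hence sections extend across the origin, which is L2.

Finally, $\mathcal C_2\otimes_R\mathcal C_3$ resolves $N$. So $\mathcal C_1\otimes_RN$ has the same homology as $\mathcal C$. Its three terms are the residual gauge parameters with values in $N$, the Wess--Zumino fields with values in $N$, and $F_1$. This proves \eqref{exact} in the Wess--Zumino gauge. By F1, $\D^{++}$ maps the remaining gauge parameters isomorphically onto a complement of the Wess--Zumino fields, so \eqref{exact} holds as stated.

\section{Absence of Lorentz singlets}\label{app:inv}

We show that the quotient of \eqref{space} by R1 and R2 has no Lorentz singlets. We may assume $m\geq0$. With $n_r=s_r-1$, both allowed values of $k$ give
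\begin{equation}\label{mbound}
m\geq n_1+n_2-n_3-2 .
\end{equation}

\textbf{1. Splitting the relations.} Let $S=\C[\xi,\bar\xi]$, and let $T_r$ be $S\otimes V_r^0$ modulo R2. Setting the summand $(n_r-1,n_r-1)$ to zero in \eqref{tau} gives the quotient
\begin{equation}
T_r''=S\otimes(n_r,n_r)\big/\big(\text{multiples of }\langle\xi y_r\rangle\text{ and }[\bar\xi\bar y_r]\big).
\end{equation}
Now put $\chi=a_1\langle\xi y\rangle f$ and $\bar\chi=-a_2[\bar\xi\bar y]f$ in \eqref{tau}. The first entry cancels. The second shows that the kernel of $T_r\to T_r''$ is a quotient of
\begin{equation}\label{Tprime}
T_r'=S\otimes(n_r-1,n_r-1)\big/\operatorname{im}\,(L_r-\gamma_r\bar L_r),
\end{equation}
where
\begin{equation}
L_r=\langle\xi y_r\rangle\,\xi\!\cdot\!\partial_{y_r},\qquad
\bar L_r=[\bar\xi\bar y_r]\,\bar\xi\!\cdot\!\partial_{\bar y_r},\qquad
\gamma_r=\frac{a_2a_4}{a_1a_3}\neq0 .
\end{equation}

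The space of interest is a graded piece of the tensor product, over $S$, of $T_1$, $T_2$, $T_3$ and $S[p_2,p_3]/(\text{R1})$. Tensor products are right exact, and taking singlets is exact. So it suffices to treat the products in which each $T_r$ is replaced by $T'_r$ or $T''_r$. Let $I$ be the set of legs with $T'_r$. Let $a$ and $b$ be the degrees in $\xi$ and $\bar\xi$, so that $a+b=4$.

\medskip
\textbf{2. Symmetrization.} Consider the undotted spinors $\xi$, the $y_r$ with $r\notin I$, and the columns of $p_2$ and $p_3$. The contraction of $\xi$ with any of them is zero in the quotient. For any two of them, $v$ and $v'$, the Schouten identity gives
\begin{equation}
\xi_\alpha\langle vv'\rangle=v_\alpha\langle\xi v'\rangle-v'_\alpha\langle\xi v\rangle=0 .
\end{equation}
So if $a\geq1$, all their indices are symmetrized. These indices can be contracted only with the legs in $I$. A singlet therefore requires
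\begin{equation}\label{w}
w:=a+m+\sum_{r\notin I}n_r\;\leq\;\sum_{r\in I}(n_r-1).
\end{equation}
The same holds for the dotted indices if $b\geq1$.

\medskip
\textbf{3. At most two legs in $I$.} By symmetry between the chiralities we may assume $a\geq2$. Some leg lies outside $I$, and $n_3$ is the smallest of the $n_r$. Then \eqref{mbound} gives
\begin{equation}
w\geq n_1+n_2\geq\sum_{r\in I}n_r .
\end{equation}
This contradicts \eqref{w} when $I$ is non-empty. When $I$ is empty, \eqref{w} fails because $w\geq a>0$.

\medskip
\textbf{4. All three legs in $I$.} Put $\nu_r=s_r-2\geq0$ and $\nu=\nu_1+\nu_2+\nu_3$. For the maximal vertices $m=\nu+2$, and \eqref{w} fails. For the minimal vertices
\begin{equation}
m=\nu-2\nu_3-1 .
\end{equation}
The total number $a+m+\nu$ of undotted indices must be even. Hence $(a,b)$ is $(3,1)$ or $(1,3)$.

Fix the degrees $m_2$ and $m_3$ in the two momenta. For $a,b\geq1$, step 2 shows that the polynomials in $\xi,\bar\xi,p_2,p_3$ modulo R1 form the single representation $(a+m,b+m)$. It is realized by substituting $p_2=p_3=\xi\bar\xi$. The singlets of bidegree $(a,b)$ thus form the space $U_{a+m}\otimes\bar U_{b+m}$. Here $U_w$ consists of the $SL(2)$-invariant polynomials of degree $w$ in $\xi$ and degree $\nu_r$ in $y_r$. By \eqref{Tprime}, it remains to show that the map
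\begin{equation}\label{map}
(f_1,f_2)\longmapsto\big(L_1f_1+L_2f_2,\;\,-\gamma_1\bar L_1f_1-\gamma_2\bar L_2f_2\big)
\end{equation}
from two copies of $U_{m+1}\otimes\bar U_{m+1}$ to $(U_{m+3}\otimes\bar U_{m+1})\oplus(U_{m+1}\otimes\bar U_{m+3})$ is onto.

Fix $\xi$ and set $y_r=z_r\xi+\rho$ with $\langle\xi\rho\rangle=1$. Then $L_r=\partial/\partial z_r$. The space $U_w$ becomes the space of translation-invariant homogeneous polynomials in $z_1,z_2,z_3$ of degree $(\nu-w)/2$, with degree at most $\nu_r$ in $z_r$. For $w=m+1$ and $w=m+3$ the total degrees are $\nu_3$ and $\nu_3-1$, so the individual bounds hold automatically. These two spaces therefore consist of all forms of the given degree in $z_1-z_3$ and $z_2-z_3$, and $L_1,L_2$ are the two partial derivatives.

On the dual spaces, $L_r$ and $\bar L_r$ act as multiplication by independent variables $x_r$ and $\bar x_r$. A linear functional that annihilates the image of \eqref{map} is a pair of polynomials $(P,P')$ with
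\begin{equation}
x_1P=\gamma_1\bar x_1P',\qquad x_2P=\gamma_2\bar x_2P' .
\end{equation}
The determinant $\gamma_1\bar x_1x_2-\gamma_2x_1\bar x_2$ is a non-zero polynomial, so $P=P'=0$. The map \eqref{map} is therefore onto, and no singlet survives.

\end{document}
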